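\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ad}{\mathbb{A}^{\delta}}
\newcommand{\full}{\mathsf{F}}

\begin{document}

\title{Rank-one Flats and Duals of Affine Grassmann Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beelen, Ghorpade and H{\o}holdt proved that the dual of an affine Grassmann code is generated by its minimum-weight codewords. We give a self-contained proof of about one page, valid over every finite field. A function on matrices that satisfies the evident parity checks of weight three (four in the binary case) splits into alternating multilinear forms in the rows, and is therefore a linear combination of minors. We also give short proofs of the companion results for codes of arbitrary level.
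\end{abstract}

\maketitle

\section{Introduction}

Let $\Fq$ be the field with $q$ elements, let $\ell\le\ell'$ be positive integers, and put
$$
m=\ell+\ell' \quad\text{and}\quad \delta=\ell\ell'.
$$
Every minor of a generic $\ell\times\ell'$ matrix $X$, including the empty minor $1$, is a function on the space $\Ad$ of $\ell\times\ell'$ matrices over $\Fq$, and so is a word of length $q^\delta$. These words span the \emph{affine Grassmann code} $C=C^{\mathbb A}(\ell,m)$. For $0\le r\le\ell$, the minors of order at most $r$ span the code $C_r=C^{\mathbb A}(\ell,m;r)$ of \emph{level} $r$. Beelen, Ghorpade and H{\o}holdt introduced $C$ in \cite{BGH1} and established the following in \cite{BGH2}.
\begin{itemize}
\item The code $C_r$ has minimum distance $q^\delta\prod_{i=1}^r(1-q^{-i})$, and its words of that weight generate it.
\item The dual $C_r^\perp$ has an explicit basis of monomials and binomials. If $r\ge1$ and $(q,\ell')\neq(2,1)$, its minimum distance is $3$ for $q>2$ and $4$ for $q=2$.
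\item The dual $C^\perp$ is generated by its minimum-weight codewords.
\end{itemize}
The last statement is the hardest of the three. For $\ell=1$ it is contained in a theorem of Ding and Key \cite{DK} on Reed--Muller codes. The proof in \cite[\S6]{BGH2} starts from the explicit basis and, in ten lemmas, builds each basis element out of minimum-weight words by means of automorphisms and polynomial identities.

Here we prove the statement by determining the functions that are orthogonal to the evident minimum-weight words. Such a function is affine on certain flats of $\Ad$, and a four-term identity then shows that it is a combination of minors. The proof occupies Sections~\ref{sec:prelim} and~\ref{sec:main} and uses only elementary linear algebra. In particular, it needs no basis of $C^\perp$, no automorphisms, and not even the dimension of $C$. Section~\ref{sec:levels}, on which the proof does not depend, covers the other results listed above. It also confirms the suggestion, made at the end of \cite{BGH2}, that for $1<r<\ell$ the minimum-weight words of $C_r^\perp$ generate exactly $C^\perp$.

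Two earlier ideas lie behind our argument. The first is to prove generation by showing that local constraints already define the code. Pi\~nero \cite{Pin} did this for Grassmann codes and Schubert union codes, using an iterative encoder along projective lines; generation for dual Grassmann codes was also proved by Beelen and Pi\~nero \cite{BP}, who moreover classified the minimum-weight words of dual affine Grassmann codes. The second is a classical theorem from the calculus of variations: a real function of a matrix that is affine along all rank-one lines is a linear combination of minors (see \cite{BCO} and \cite[Ch.~5]{Dac}). Proposition~\ref{pro:local} below is a finite-field form of that theorem. Lines are replaced by flats because over $\mathbb F_2$ every function is affine on every line.

\section{Preliminaries}
\label{sec:prelim}

Words are functions $\Ad\to\Fq$, paired by $\langle c,f\rangle=\sum_{P}c(P)f(P)$. We identify a word $c$ with the linear relation, or \emph{check}, $\langle c,f\rangle=0$ that it imposes on $f$. A function $f$ on a coset $P+U$ of a vector space $U$ is \emph{affine} if $A\mapsto f(P+A)-f(P)$ is $\Fq$-linear on $U$. The following test for this property is standard.

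\begin{lemma}
\label{lem:affine}
Let $L$ be an affine space over $\Fq$. If $q>2$, a function $f:L\to\Fq$ is affine if and only if
\begin{equation}
\label{eq:three}
f\big((1-a)P+aQ\big)=(1-a)f(P)+af(Q)
\end{equation}
for all distinct $P,Q\in L$ and all $a\in\Fq\setminus\{0,1\}$. If $q=2$, it is affine if and only if
\begin{equation}
\label{eq:four}
f(P+Q+R)=f(P)+f(Q)+f(R)
\end{equation}
for all distinct $P,Q,R\in L$.
\end{lemma}

\begin{proof}
Affine functions satisfy these relations. For the converse, note that the relations hold trivially when two of the points coincide or $a\in\{0,1\}$. Translating $L$ and subtracting a constant from $f$, we may assume that $L$ is a vector space and $f(0)=0$. If $q=2$, taking $R=0$ shows that $f$ is additive, hence linear. If $q>2$, taking $P=0$ gives $f(aQ)=af(Q)$ for all $a$ and $Q$. The right side of \eqref{eq:three} is then $f((1-a)P)+f(aQ)$, and any one value $a\ne0,1$ shows that $f$ is additive.
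\end{proof}

\section{Generation by Minimum-weight Codewords}
\label{sec:main}

A \emph{rank-one flat}, or simply a \emph{flat}, is a subset of $\Ad$ of one of the forms
$$
\{P+uy : y\in\Fq^{1\times\ell'}\}\qquad\text{or}\qquad\{P+xv : x\in\Fq^{\ell\times1}\},
$$
where $P\in\Ad$, $u$ is a nonzero column vector and $v$ is a nonzero row vector. Letting a single row or a single column of a matrix vary gives a flat. So does letting two equal rows vary together.

\begin{proposition}
\label{pro:local}
A function $f:\Ad\to\Fq$ lies in $C$ if and only if it is affine on every flat.
\end{proposition}

\begin{proof}
Expand a minor of $P+uy$ by linearity in its columns. A term that takes two columns from $uy$ vanishes, because they are proportional. The minor is therefore affine in $y$. Transposing gives the same for the flats of the second kind.

Conversely, let $f$ be affine on every flat. Let $\pi_i$ be the operator on functions that substitutes zero for the $i$th row, and put $\partial_i=1-\pi_i$. These operators commute, and expanding $1=\prod_i(\partial_i+\pi_i)$ gives
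$$
f=\sum_{I\subseteq\{1,\dots,\ell\}}f_I,\qquad\text{where}\quad f_I=\Big(\prod_{i\in I}\partial_i\prod_{i\notin I}\pi_i\Big)f .
$$
The function $f_I$ depends only on the rows in $I$. It is linear in each row $i\in I$, since $\partial_if$ is linear in that row and the remaining operators act on other rows.

We claim that $f_I$ vanishes whenever two of its rows $i,k\in I$ are equal. As before, it suffices to check this for $\partial_i\partial_kf$. Fix all other rows, and write $f(y,z)$ for the value of $f$ when rows $i$ and $k$ are $y$ and $z$. We must show that
$$
g(y)=f(y,y)-f(y,0)-f(0,y)+f(0,0)
$$
is zero. In each of the first three terms the matrix runs through a flat, so $g$ is affine in $y$. Clearly $g(0)=0$. If $y$ is the unit vector $e_j$, the four matrices differ only in column $j$, so they form a parallelogram in a flat, and $g(e_j)=0$. An affine function that vanishes at $0,e_1,\dots,e_{\ell'}$ is zero, which proves the claim.

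Thus $f_I$ is an alternating multilinear form in the $s=\#I$ rows indexed by $I$. Expanding these rows in unit vectors gives the usual formula
$$
f_I=\sum_{J=\{j_1<\dots<j_s\}}f_I(e_{j_1},\dots,e_{j_s})\,\det X_{I,J},
$$
where $X_{I,J}$ is the submatrix with rows $I$ and columns $J$. Hence $f\in C$.
\end{proof}

A \emph{local check} is a relation \eqref{eq:three} if $q>2$, or \eqref{eq:four} if $q=2$, whose points lie in a common flat. Its weight is $w$, where $w=3$ for $q>2$ and $w=4$ for $q=2$. Local checks exist unless $(q,\ell')=(2,1)$.

\begin{theorem}
\label{thm:main}
The code $C^{\mathbb A}(\ell,m)^\perp$ is generated by its minimum-weight codewords. More precisely, it is generated by the local checks, and it has no nonzero word of weight less than $w$.
\end{theorem}

\begin{proof}
Let $D$ be the span of the local checks. Lemma~\ref{lem:affine} and Proposition~\ref{pro:local} say that $D^\perp=C$. Hence $D=C^\perp$.

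A nonzero word $c$ orthogonal to $1$ and to the entries of $X$ satisfies $\sum_P c(P)=0$ and $\sum_P c(P)P=0$, so its support is affinely dependent. One or two distinct points are affinely independent. Over $\mathbb F_2$ so are three, since a line has only two points. Thus $c$ has weight at least $w$.
\end{proof}

The case $(q,\ell')=(2,1)$ is included: there $C^\perp=0$ is generated by the empty set.

\section{Codes of Arbitrary Level}
\label{sec:levels}

In this section we use two further standard facts.
\begin{enumerate}
\item[(a)] The \emph{reduced} monomials, that is, the divisors of $\full=\prod_{i,j}X_{ij}^{q-1}$, form a basis of the functions on $\Ad$. Distinct minors share no monomial, so the minors are linearly independent.
\item[(b)] For square matrices $Z$ and $P$ with $P$ constant, $\det(Z+P)$ is $\det Z$ plus a linear combination of smaller minors of $Z$. Together with the Cauchy--Binet formula, this shows that $C_r$ and $C_r^\perp$ are invariant under $X\mapsto SXT+P$, for any $P\in\Ad$ and invertible $S,T$.
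\end{enumerate}

\subsection{Minimum-weight words of the duals}
Let $r\ge1$ and $(q,\ell')\ne(2,1)$. The code $C_r^\perp$ contains the local checks, and the second paragraph of the proof of Theorem~\ref{thm:main} applies to it. So its minimum distance is $w$.

The next result decides when the minimum-weight words generate. Its proof amounts to classifying them, and we claim no priority for that classification; see \cite{BP}.

\begin{proposition}
For $2\le r\le\ell$, the codes $C_r^\perp$ and $C^\perp$ have the same minimum-weight codewords. For $0\le r\le \ell$, the code $C_r^\perp$ is generated by its minimum-weight codewords if and only if $r\in\{0,1,\ell\}$.
\end{proposition}

\begin{proof}
For the first assertion it suffices to show that every $c\in C_2^\perp$ of weight $w$ lies in $C^\perp$. By (b) we may assume that the support of $c$ contains $0$. Recall that $c$ is an affine dependence among the points of its support.

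If $q>2$, then $c$ is a multiple of the check $f(aA)=(1-a)f(0)+af(A)$, with $A\ne0$ and $a\neq0,1$. For every minor $M$ of order $2$ this gives $(a^2-a)M(A)=0$. So $A$ has rank one, and $c$ is a multiple of a local check.

If $q=2$, the support is $\{0,A,B,A+B\}$ with $A,B$ linearly independent, and
\begin{equation}
\label{eq:polar}
M(A+B)+M(A)+M(B)=0\quad\text{for every minor $M$ of order $2$.}
\end{equation}
If $A$, $B$ and $A+B$ all have rank one, then $A$ and $B$ have the same column space or the same row space, and $c$ is a local check. Otherwise, by relabelling and (b), we may assume that $A_{11}=\dots=A_{\rho\rho}=1$ for some $\rho\ge2$ and that all other entries of $A$ are zero. For $k\le\rho$ and $i,j\ne k$, equation \eqref{eq:polar} for the minor with rows $k,i$ and columns $k,j$ reads
$$
B_{ij}=B_{kk}A_{ij}.
$$
In particular $B_{11}=\dots=B_{\rho\rho}$. If $\rho\ge3$, a suitable $k$ exists for every $(i,j)$, so $B=B_{11}A$, a contradiction. If $\rho=2$, a suitable $k$ exists for every $(i,j)$ outside the leading $2\times2$ block, so $B$ vanishes outside that block. All minors of order at least $3$ then vanish on the support of $c$, and $c\in C^\perp$.

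For $1<r<\ell$, the minimum-weight words of $C_r^\perp$ therefore generate $C^\perp$, which is a proper subcode by (a). The case $r=\ell$ is Theorem~\ref{thm:main}. So is the case $r=1$, because writing all entries in one row identifies $C_1$ with $C^{\mathbb A}(1,\delta+1)$. Finally, $C_0^\perp$ is the zero-sum code, which has minimum distance $2$ and is generated by differences of unit vectors.
\end{proof}

\subsection{A basis of the dual}
Write a minor $M$ as the sum $\sum_\sigma t_\sigma(M)$ of its signed terms, and let $\epsilon$ be the identity permutation. The following description is from \cite[\S5]{BGH2}. The proof condenses the computation given there into a single formula valid for all $q$.

\begin{proposition}
For $0\le r\le\ell$, the following functions form a basis of $C_r^\perp$:
\begin{enumerate}
\item[(i)] $\full/\mu$, where $\mu$ is a reduced monomial occurring in no minor of order at most $r$;
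\item[(ii)] $\full/t_\epsilon(M)-\full/t_\sigma(M)$, where $M$ is a minor of order at most $r$ and $\sigma\ne\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta=1$ if $q=2$ and $\theta=0$ otherwise, and let $\Theta$ be the matrix with all entries $\theta$. The sum $\sum_{x\in\Fq}x^e$ is $-1$ if $e$ is a positive multiple of $q-1$, and is $0$ for all other $e\ge0$. So for $0\le a\le q-1$ and $b\in\{0,1\}$, the sum $\sum_x x^{q-1-a}x^b$ is minus the coefficient of $T^a$ in $(T+\theta)^b$. Applying this to each variable gives
$$
\langle \full/\mu,\,f\rangle=(-1)^\delta\cdot\big(\text{coefficient of $\mu$ in } f(X+\Theta)\big)
$$
for every reduced monomial $\mu$ and every $f\in C_r$. By (b), $f(X+\Theta)=\sum a_MM$, summed over the minors of order at most $r$. Hence $f$ is orthogonal to the functions (i). Also $\langle\full/t_\sigma(M),f\rangle=(-1)^\delta a_M$ for every $\sigma$, so $f$ is orthogonal to the functions (ii).

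Each listed function contains a reduced monomial found in none of the others, so they are linearly independent. For each minor of order $s\le r$, the list omits $s!$ of the $q^\delta$ reduced monomials and includes $s!-1$ binomials. By (a), it has $q^\delta-\dim C_r$ members.
\end{proof}

\subsection{The codes themselves}
We finish with the corresponding statement for $C_r$, due to \cite{BGH1,BGH2}. The last paragraph of the proof follows \cite{BGH2}.

\begin{proposition}
For $0\le r\le\ell$, the code $C_r$ has minimum distance $q^\delta\gamma_r$, where $\gamma_r=\prod_{i=1}^r(1-q^{-i})$, and is generated by its minimum-weight codewords.
\end{proposition}

\begin{proof}
We show by induction on $r$, for matrices of any shape, that a nontrivial combination $f$ of minors of order at most $r$ is nonzero on at least a fraction $\gamma_r$ of all matrices. This is clear for $r=0$. For $r\ge1$, since $\gamma_r<\gamma_{r-1}$, we may assume that some minor $\det Y$ of order $r$ has a coefficient $b\ne0$ in $f$. Give arbitrary values to the entries outside $Y$. By (b), $f$ becomes $b\det Y$ plus a combination of smaller minors of $Y$. Now give the first row of $Y$ a value $y\in\Fq^r$. What remains is a combination of minors of the other $r-1$ rows, in which the maximal minor omitting column $j$ has coefficient $\pm by_j+b_j$, with $b_j$ independent of $y$. This combination is nontrivial for all but at most one $y$. So $f$ is nonzero on at least a fraction $(1-q^{-r})\gamma_{r-1}=\gamma_r$ of all matrices.

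Since $\gamma_r$ is the fraction of $r\times r$ matrices that are invertible, the minors of order $r$ and their translates have minimum weight. Their span is invariant under translation. If it contains a minor $M$, it therefore contains every cofactor of $M$, because a cofactor has the form $M(X+E_{ij})-M(X)$ for a matrix unit $E_{ij}$. Every minor of order less than $r$ is, up to sign, a cofactor of a minor of the next order. Hence the span is $C_r$.
\end{proof}

\end{document}
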